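\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\subset{\subseteq}
\def\bs{\setminus}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\lam{\lambda}
\def\gam{\gamma}
\def\eps{\varepsilon}
\def\ind{\mathbf{1}}
\def\hom{\textup{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the polymer approximation\\ for homomorphisms from the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jenssen and Keevash proved that a random weighted homomorphism from the even torus $\Z_m^n$ to a fixed graph is within total variation distance $e^{-\Omega(m^n/n^2)}$ of a mixture of polymer models, one for each dominant phase. We give a short, self-contained proof of this theorem, and improve the bound to $e^{-\Omega(m^n/(\sqrt n\ln n))}$. The proof uses H\"older's inequality, one random sample of vertices and vertex isoperimetry. It needs no entropy estimates, approximating pairs or cluster expansion. As a further application of the method we reprove the bound on large polymers that underlies the convergence of the cluster expansion.
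\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spin models}

Many models of statistical physics, and many counting problems in combinatorics, can be phrased in terms of graph homomorphisms. Let $H$ be a graph on the set of \emph{colours} $[q]$, with loops allowed and at least one edge, and give each colour $a$ an activity $\lam_a>0$. For a graph $G$, let $\hom(G,H)$ be the set of edge-preserving maps $f:V(G)\to[q]$, which we call \emph{colourings}. The associated \emph{spin model} is the probability measure
\[
\mu(f)=\frac{\lam(f)}{Z}\,,\qquad\text{where}\quad \lam(f)=\prod_{v\in V(G)}\lam_{f(v)}\quad\text{and}\quad Z=\sum_{f\in\hom(G,H)}\lam(f)\,.
\]
Taking $H=K_q$ gives random proper colourings, and taking $H$ to be an edge with one loop gives the hard-core model on independent sets.

We study the case where $G$ is the torus $\Z_m^n$, with $m\ge2$ a fixed even integer and $n$ large. Here two vertices are adjacent when they differ by $\pm1$ in one coordinate and agree in the rest. The graph is $d$-regular, with $d=n$ if $m=2$ and $d=2n$ otherwise. It is bipartite, and its two \emph{sides} $\cE$ and $\cO$ each have size $M=m^n/2$. We write $V=\cE\cup\cO$.

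Engbers and Galvin~\cite{EG} showed that a typical sample from $\mu$ stays close to a single dominant phase. Jenssen and Keevash~\cite{JK} then identified the distribution of the deviations from that phase, up to a doubly exponentially small error. Our aim is to give a simple proof of their theorem, whose statement requires some definitions.

\subsection{The defect polymer model}

A \emph{pattern} is a pair $(A,B)$ of sets of colours such that every colour of $A$ is adjacent in $H$ to every colour of $B$. Put $\lam_A=\sum_{a\in A}\lam_a$, and let $\eta$ be the maximum of $\lam_A\lam_B$ over all patterns. The patterns attaining $\eta$ are \emph{dominant}, and $\cD$ is the set of them.

Given $(A,B)\in\cD$, let $P_v=A$ for $v\in\cO$ and $P_v=B$ for $v\in\cE$. A \emph{defect} of a colouring $f$ is a vertex $v$ with $f(v)\notin P_v$. For $S\subset V$, let $\chi_{A,B}(S)$ be the set of colourings whose defect set is exactly $S$, and let
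\[
w_{A,B}(S)=\eta^{-M}\sum_{f\in\chi_{A,B}(S)}\lam(f)\,.
\]

Fix $\alpha\in(0,1)$, and let $G^k$ be the graph joining vertices at distance at most $k$ in $G$. As in \cite[Definition 3.1]{JK}, a \emph{polymer} is a non-empty $G^2$-connected set $\gam\subset V$ with
\[
|N(\gam\cap\cE)|<(1-\alpha)M\qquad\text{and}\qquad|N(\gam\cap\cO)|<(1-\alpha)M\,.
\]
A \emph{configuration} is a set $\Gamma$ of polymers at pairwise distance greater than $2$. The $(A,B)$ polymer model is the measure on configurations given by
\[
\nu_{A,B}(\Gamma)=\frac1{\Xi_{A,B}}\prod_{\gam\in\Gamma}w_{A,B}(\gam)\,,\qquad\text{where}\quad \Xi_{A,B}=\sum_\Gamma\prod_{\gam\in\Gamma}w_{A,B}(\gam)\,.
\]

\begin{defn}[\cite{JK}]\label{defmuhat}
Let $\hat\mu$ be the law of the colouring $f$ generated as follows.
\begin{enumerate}
\item Pick $(A,B)\in\cD$ with probability proportional to $\Xi_{A,B}$.
\item Sample $\Gamma$ from $\nu_{A,B}$, and let $S$ be the union of its polymers.
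\item Pick $f\in\chi_{A,B}(S)$ with probability proportional to $\lam(f)$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thmmain}
Fix an even integer $m\ge2$, a weighted graph $(H,\lam)$ and $\alpha\in(0,1)$. Then
\[
\|\hat\mu-\mu\|_{TV}\le \exp\left\{-\Omega\left(\frac{m^n}{\sqrt n\,\ln n}\right)\right\}.
\]
The same bound holds for $|\tilde Z/Z-1|$, where $\tilde Z=\eta^M\sum_{(A,B)\in\cD}\Xi_{A,B}$.
\end{theorem}

This contains the main theorem of Jenssen and Keevash \cite[Theorem 1.2]{JK}, which gives the bound $e^{-\Omega(m^n/n^2)}$ for one particular constant $\alpha$. In Section~\ref{secconc} we show that in general the exponent cannot be improved by more than the factor $\ln n$.

\subsection{The weight of large polymers}

The enumerative results of \cite{JK} also use the convergence of the cluster expansion of $\ln\Xi_{A,B}$. This plays no part in our proof of Theorem~\ref{thmmain}. However, a localised form of that proof gives the difficult estimate behind the convergence.

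\begin{theorem}\label{thmpoly}
In the setting of Theorem~\ref{thmmain}, for each $(A,B)\in\cD$ and uniformly in $g\ge d^2$,
\[
\sum_{\textup{polymers }\gam:\ |N(\gam)|=g}w_{A,B}(\gam)\le\exp\left\{-\Omega\left(\frac{g}{\sqrt n\,\ln n}\right)\right\}.
\]
\end{theorem}

The corresponding statement in \cite{JK} is Lemma 9.1, which assumes $g\ge d^4$ and has $\ln^2n$ in place of $\ln n$. The Koteck\'y--Preiss criterion~\cite{KP} follows from it and a direct count of the small polymers \cite[Section 10]{JK}. We do not repeat that deduction.

\subsection{Outline}

In Section~\ref{secover} we reduce Theorem~\ref{thmmain} to one key lemma, describe its proof and discuss the origins of our tools. Sections~\ref{secthin}--\ref{secbox} develop these tools, and Section~\ref{seccapture} proves the key lemma, completing the proof of Theorem~\ref{thmmain}. In Section~\ref{secpoly} we prove Theorem~\ref{thmpoly}, and Section~\ref{secconc} contains some final remarks.

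\subsection{Notation and terminology}

We assume throughout that $n$ is large. Implicit constants may depend on $m$, $(H,\lam)$ and $\alpha$. For $S\subset V$ we write
\[
N(S)=\bigcup_{v\in S}N(v),\quad S^+=S\cup N(S),\quad \partial S=N(S)\bs S,\quad S^\circ=\{v:N(v)\subset S\}.
\]
The restriction of a map $f$ to $S$ is $f_S$. The \emph{weight} of a map $y:S\to[q]$ is $\lam(y)=\prod_{v\in S}\lam_{y(v)}$, and the weight of a set of maps is the sum of their weights. For a set $X$ of colours, $X^*$ is the set of colours adjacent to every member of $X$, so $\lam_X\lam_{X^*}\le\eta$.

Scaling all activities by a constant does not affect our theorems, so we assume that $\lam_{[q]}=1$. We set $r=\min_a\lam_a$ and $\delta=r/4$.

Two simple facts will be used repeatedly. First, the colourings with no defects with respect to a given dominant pattern have weight $\eta^M$, so $Z\ge\eta^M$. Second, dominant patterns are \emph{maximal}: if $(A,B)\in\cD$ and $(C,D)$ is a pattern with $A\subset C$ and $B\subset D$, then $(C,D)=(A,B)$. In particular $A^*=B$ and $B^*=A$.

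\section{Overview of the proof}\label{secover}

In this section we deduce Theorem~\ref{thmmain} from the following lemma. As in \cite{JK}, a dominant pattern \emph{captures} $f$ if every $G^2$-component of the corresponding defect set is a polymer. Let $p(f)$ be the number of dominant patterns that capture $f$.

\begin{lemma}\label{lemkey}
$\mu(p\ne1)\le\exp\{-\Omega(M/(\sqrt n\ln n))\}$.
\end{lemma}

The deduction is essentially that of \cite[Sections 3 and 4]{JK}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thmmain} assuming Lemma~\ref{lemkey}]
Fix $(A,B)\in\cD$ and a set $S$ with $G^2$-components $\gam_1,\dots,\gam_k$. Then $w_{A,B}(S)$ is the sum of $\prod_v\lam_{f(v)}/\lam_{P_v}$ over all maps $f:V\to[q]$ that have defect set $S$ and preserve the edges meeting $S$, as the other edges are preserved automatically. The sets $\gam_i^+$ are disjoint, and each edge meeting $S$ lies inside one of them. The sum therefore factorises, with a factor $1$ for each vertex outside $S^+$, and we obtain $w_{A,B}(S)=\prod_iw_{A,B}(\gam_i)$.

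Suppose that $(A,B)$ is picked in Definition~\ref{defmuhat}, and let $f$ be a colouring with defect set $S$. The process can output $f$ only if $\Gamma$ is the set of $G^2$-components of $S$, which requires $(A,B)$ to capture $f$. In that case it outputs $f$ with probability
\[
\frac{w_{A,B}(S)}{\Xi_{A,B}}\cdot\frac{\lam(f)}{\eta^Mw_{A,B}(S)}=\frac{\lam(f)}{\eta^M\,\Xi_{A,B}}\,.
\]
Averaging over $(A,B)$ gives $\hat\mu(f)=p(f)\lam(f)/\tilde Z$. With expectations taken under $\mu$, it follows that $\tilde Z/Z=\E p$ and $\hat\mu(f)=\mu(f)p(f)/\E p$. Hence
\[
2\|\hat\mu-\mu\|_{TV}=\E\left|\frac p{\E p}-1\right|\le\E\left|\frac p{\E p}-p\right|+\E|p-1|=|1-\E p|+\E|p-1|\,.
\]
Both terms on the right are at most $\E|p-1|\le4^q\mu(p\neq1)$, and the theorem follows.
\end{proof}

The proof of Lemma~\ref{lemkey} has three steps.
\begin{enumerate}
\item Typically, very few vertices see some colour in their neighbourhood only a small positive number of times. This follows from H\"older's inequality.
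\item Consequently a small set of vertices, with their colours, determines \emph{exactly} the set of colours $f(N(v))$ seen by every vertex $v$.
\item These sets confine $f$ to a product set of colourings, whose weight is a product over edges. If $p(f)\ne1$, then isoperimetry shows that a suitable such product set has measure $e^{-\Omega(M/\sqrt n)}$. This is small enough for a union bound.
\end{enumerate}

For comparison, the proof in \cite{JK} first establishes the convergence of the cluster expansion, using containers, an algebraic partition of the torus and entropy estimates. It then derives a large deviation inequality, which handles $p\ge2$, and treats $p=0$ by a separate entropy argument adapted from \cite{EG}. Li, McKinley and Park~\cite{LMP} avoided the algebraic partition in their work on proper colourings of the middle layers of the cube, which again uses entropy and containers.

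Our tools have clear precedents. Lubetzky and Zhao \cite[Section 6]{LZ} used H\"older's inequality to reprove the Galvin--Tetali bound~\cite{GT} on the number of homomorphisms, and Step 1 is their computation with an exponential tilt. That rarely occurring colours and non-dominant edges carry a cost is central to the work of Peled and Spinka \cite{PS1,PS2} on unbalanced neighbourhoods and restricted edges; see also Kahn and Park~\cite{KPark}. Step 2 is the standard probabilistic form of the Lov\'asz--Stein covering lemma \cite{Lov,Stein}. Sapozhenko~\cite{Sap} used such covers to describe neighbourhoods cheaply, and the edge count in Lemma~\ref{lemiso} is also familiar from his method. For the hard-core model, Hadas and Peled~\cite{HP} recently combined the exposure of a sparse set of vertices with entropy to prove long-range order at very low fugacity.

The simplification here has two sources. Applying Step 1 first makes the description in Step 2 exact, so that no approximation has to be corrected later. In Step 3, a single deterministic argument then deals with $p=0$ and $p\ge2$ together.

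\section{Bounding thin vertices with H\"older's inequality}\label{secthin}

In this section we carry out Step 1. We use the following case of Finner's generalisation of H\"older's inequality~\cite{Finner}.

\begin{lemma}\label{lemholder}
For any functions $F_v:[q]^{N(v)}\to[0,\infty)$, $v\in\cO$,
\[
\sum_{x\in[q]^\cE}\lam(x)\prod_{v\in\cO}F_v(x_{N(v)})\le\prod_{v\in\cO}\Bigg(\sum_{y\in[q]^{N(v)}}\lam(y)F_v(y)^d\Bigg)^{1/d}.
\]
\end{lemma}

\begin{proof}
The left side is an expectation over independent colours $x(u)$, $u\in\cE$, each with law $\lam$. We take the expectations $\E_u$ one at a time. Only $d$ factors involve $x(u)$, so by H\"older's inequality we get an upper bound on replacing each such factor $F$ by $(\E_uF^d)^{1/d}$. Doing this for every $u$ gives the right side.
\end{proof}

Call $y\in[q]^{N(v)}$ \emph{thin} if some colour occurs in $y$ at least once but at most $\delta d$ times. A vertex $v$ is \emph{thin} for a colouring $f$ if $f_{N(v)}$ is thin.

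\begin{lemma}\label{lemthin}
For every $t\geq0$, the $\mu$-probability that there are at least $t$ thin vertices is at most $2\exp\{O(M/d)-\delta t/2\}$.
\end{lemma}

\begin{proof}
Let $X\subset[q]$ and $a\in X$. If $a$ occurs $k$ times in $y$, then $\ind_{k\le\delta d}\le2^{\delta d-k}$. So the maps $y\in X^{N(v)}$ that use $a$ at most $\delta d$ times have weight at most
\[
2^{\delta d}(\lam_X-\lam_a/2)^d\le2^{\delta d}(1-r/2)^d\lam_X^d\le2^{\delta d}e^{-2\delta d}\lam_X^d\,.
\]
Summing over $a$ gives
\begin{equation}\label{eqthin}
\sum_{y\in X^{N(v)}}\lam(y)\,e^{\delta d\,\ind\{y\text{ thin}\}}\le\big(1+q(2/e)^{\delta d}\big)\lam_X^d\,.
\end{equation}
Let $\bar y$ be the set of colours occurring in $y$, and put $F_v(y)=\lam_{\bar y^*}\,e^{\delta\ind\{y\text{ thin}\}}$. Grouping the maps $y$ according to $X=\bar y$ and using \eqref{eqthin}, we have
\begin{equation}\label{eqlocal}
\sum_{y}\lam(y)F_v(y)^d\le(1+q)\sum_{X\subset[q]}(\lam_X\lam_{X^*})^d\le2^q(1+q)\eta^d\,.
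\end{equation}
Let $R(f)$ be the number of thin vertices in $\cO$. Once $\cE$ is coloured, each $v\in\cO$ may independently take any colour in $f(N(v))^*$. Thus the left side of Lemma~\ref{lemholder} equals $\sum_f\lam(f)e^{\delta R(f)}$, and so
\begin{equation}\label{eqmoment}
\sum_{f\in\hom(G,H)}\lam(f)e^{\delta R(f)}\le\eta^Me^{O(M/d)}\,.
\end{equation}
As $Z\ge\eta^M$, Markov's inequality gives $\mu(R\ge t/2)\le\exp\{O(M/d)-\delta t/2\}$. The same holds with $\cE$ in place of $\cO$, and the lemma follows.
\end{proof}

\section{Isoperimetry in the torus}\label{seciso}

In this section we prove the only property of the torus, besides being regular and bipartite, that our argument needs. It is a form of \cite[Lemma 6.1]{JK}. The induction below is that of Christofides, Ellis and Keevash~\cite{CEK}.

\begin{lemma}\label{lemiso}
Let $W$ be a subset of one side of $G$, with $|W|=\beta M$. Then at least $\beta(1-\beta)dM/(m\sqrt n)$ edges join $W$ to $V\bs W^\circ$.
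\end{lemma}

\begin{proof}
We first show that if $U\subset\Z_m^n$ has density $\beta$ and $\partial U$ has density $x/m$, then
\begin{equation}\label{eqiso}
\beta(1-\beta)\le x\sqrt n\,.
\end{equation}
This is trivial for $n=0$. For $n\ge1$, let $\beta_1,\dots,\beta_m$ be the densities of $U$ in the slices obtained by fixing the last coordinate. At least $|\beta_i-\beta_j|m^{n-1}$ lines in the last direction meet both $U$ and its complement, and each contains a vertex of $\partial U$. Hence $|\beta_i-\beta_j|\le x$ for all $i,j$. The boundary of $U$ within each slice lies in $\partial U$, so by induction
\[
\beta(1-\beta)=\frac1m\sum_i\beta_i(1-\beta_i)+\frac1m\sum_i(\beta_i-\beta)^2\le x\sqrt{n-1}+x^2\,.
\]
If $x\le1/(2\sqrt n)$, then the right side is at most $x\sqrt n$. Otherwise $x\sqrt n>1/2$ and \eqref{eqiso} is immediate.

Now let $X$ be the complement of $W$ in its side. Then $N(X)$ is the complement of $W^\circ$ in the other side, so the number of edges in question is
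\[
d(|W|-|W^\circ|)=d(|N(X)|-|X|)\,.
\]
Let $e_1=(1,0,\dots,0)$ and $U=X\cup(X+e_1)$. This set has density $1-\beta$ and is contained in $N(U)=N(X)\cup(N(X)+e_1)$. Both unions are disjoint, so $|\partial U|=2(|N(X)|-|X|)$. The lemma now follows from \eqref{eqiso}.
\end{proof}

\section{Witnesses and boxes}\label{secbox}

In this section we carry out Step 2 and introduce the product sets used in Step 3. Call $Y\subset V$ a \emph{witness} for $f$ if $f(N(v)\cap Y)=f(N(v))$ for every $v\in V$. The case $U=V$ of the next lemma provides a small witness. Other sets $U$ are needed only in Section~\ref{secpoly}.

\begin{lemma}\label{lemwitness}
Let $f$ be a colouring and let $U\subset V$ contain at most $t$ thin vertices. There is a set $Y\subset U$ with
\[
|Y|\le qt+O(|U|\ln d/d)
\]
that meets every non-empty subset of $U$ of the form $N(v)\cap f^{-1}(a)$, with $v\in U$ and $a\in[q]$.
\end{lemma}

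\begin{proof}
Select each vertex of $U$ independently with probability $\rho=\ln d/(\delta d)$. Then add one vertex from each of the required sets that was missed. If $v$ is not thin, each of its required sets has more than $\delta d$ elements, and so is missed with probability at most $e^{-\rho\delta d}=1/d$. The expected size of the resulting set is at most $\rho|U|+q|U|/d+qt$.
\end{proof}

Let $\sigma=(\sigma_v)_{v\in V}$ be any family of sets of colours. A \emph{box} for $\sigma$ is a product set $L=\prod_{v\in V}L_v$ with
\begin{equation}\label{eqbox}
L_v\subset\sigma_v^*\cap\bigcap_{u\in N(v)}\sigma_u\qquad\text{for all }v\in V.
\end{equation}
The \emph{full box} is the one with equality throughout. Note that every colouring $f$ lies in the full box for $\sigma_v=f(N(v))$.

For an edge $uv$ we have $L_v\subset\sigma_u$ and $L_u\subset\sigma_u^*$, so $(L_u,L_v)$ is a pattern. In particular, every element of a box is a colouring. Call the edge \emph{tight} if this pattern is dominant, and \emph{slack} otherwise. Fix $\theta>0$ such that $\lam_A\lam_B\le e^{-\theta}\eta$ for every non-dominant pattern $(A,B)$.

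\begin{lemma}\label{lembox}
Let $L$ be a box for $\sigma$.
\begin{enumerate}
\item[(i)] If $uv$ is tight, then $L_v=\sigma_u$ and $L_u=\sigma_v$.
\item[(ii)] If at least $k$ edges are slack, then $L$ has weight at most $\eta^Me^{-\theta k/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $(L_u,\sigma_u)$ is a pattern and $L_v\subset\sigma_u$, so maximality gives $L_v=\sigma_u$. The other equality is symmetric. For (ii), the weight of $L$ is
\[
\prod_{v\in V}\lam_{L_v}=\prod_{uv\in E(G)}(\lam_{L_u}\lam_{L_v})^{1/d}\,,
\]
and $G$ has $dM$ edges.
\end{proof}

\section{Capturing by polymer models}\label{seccapture}

In this section we prove Lemma~\ref{lemkey}. Set $\eps=\min\{\alpha,1-\alpha\}/(4q)$.

Given $Y\subset V$, a map $h:Y\to[q]$ and $T\subset Y$, define a box $L(Y,h,T)$ as follows. Start from the full box for $\sigma_v=h(N(v)\cap Y)$. Then, with $W=N(T)$, delete the colours of $h(T)$ from $L_v$ for every $v\in N(W)\bs W^\circ$.

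\begin{lemma}\label{lemslack}
Suppose that $p(f)\neq1$ and that $Y$ is a witness for $f$. Then for some $T\subset Y$, the box $L(Y,f_Y,T)$ contains $f$ and has at least $\eps^2dM/(m\sqrt n)$ slack edges.
\end{lemma}

\begin{proof}
As $Y$ is a witness, $\sigma_v=f(N(v))$ for all $v$, and $f$ lies in the full box. Call the $G^2$-components of the sets $f^{-1}(a)\cap\cO$ and $f^{-1}(a)\cap\cE$ the \emph{pieces} of colour $a$. Distinct pieces of the same colour on the same side have disjoint neighbourhoods.

\medskip
\noindent\textbf{Case 1.} \emph{Some union $S$ of pieces, all of one colour $a$ and on one side, satisfies $\eps M\le|N(S)|\le(1-\eps)M$.}

Let $W=N(S)$ and $T=S\cap Y$. Any vertex of colour $a$ in $N(W)$ is on the same side as $S$ and within distance $2$ of it, and so belongs to $S$. This has two consequences. First, each $u\in W$ has a neighbour of colour $a$, and hence one in $Y$, which must lie in $T$. Thus $W=N(T)$. Second, as $S\subset W^\circ$, no vertex of $N(W)\bs W^\circ$ has colour $a$. Thus $f\in L(Y,f_Y,T)$.

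For every edge $uv$ with $u\in W$ and $v\notin W^\circ$ we have $a\in\sigma_u\bs L_v$, so the edge is slack by Lemma~\ref{lembox}(i). By Lemma~\ref{lemiso} there are at least $\eps^2dM/(m\sqrt n)$ such edges.

\medskip
\noindent\textbf{Case 2.} \emph{There is no such union.}

Call a piece \emph{giant} if its neighbourhood has more than $(1-\eps)M$ vertices. The neighbourhood of any other piece has fewer than $\eps M$ vertices. Let $A$ and $B$ be the sets of colours having a giant piece in $\cO$ and in $\cE$ respectively. Then
\begin{equation}\label{eqsmall}
|N(f^{-1}(a)\cap\cO)|<\eps M\ \text{ for }a\notin A,\qquad|N(f^{-1}(b)\cap\cE)|<\eps M\ \text{ for }b\notin B.
\end{equation}
Indeed, otherwise we could add pieces one at a time until the neighbourhood of their union had size in $[\eps M,2\eps M)$, and we would be in Case 1.

We claim that $(A,B)$ is not a dominant pattern. Suppose that it is. By \eqref{eqsmall}, the defects on each side have fewer than $q\eps M<(1-\alpha)M$ neighbours in total, so $(A,B)$ captures $f$. Now let $(C,D)\in\cD$ be any pattern capturing $f$. A giant piece is $G^2$-connected and lies in no polymer, since $\eps<\alpha$. It therefore cannot consist of defects with respect to $(C,D)$. Hence $A\subset C$ and $B\subset D$, and maximality gives $(C,D)=(A,B)$. So $p(f)=1$, a contradiction.

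By \eqref{eqsmall} and the definition of a giant piece, $\sigma_u=A$ for all but at most $q\eps M$ vertices $u\in\cE$. Similarly, $\sigma_v=B$ for all but at most $q\eps M$ vertices $v\in\cO$. So at least $(1-2q\eps)dM\ge dM/2$ edges $uv$ have $(\sigma_u,\sigma_v)=(A,B)$. By the claim and Lemma~\ref{lembox}(i), all of them are slack in the full box. We may therefore take $T=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemkey}]
Let $c=\theta\eps^2/(2m)$ and $s=cM/(\sqrt n\ln n)$. Note that $M\ln d/d=o(s)$. By Lemma~\ref{lemthin}, with probability $1-e^{-\Omega(s)}$ there are at most $s/(2q)$ thin vertices. In that case Lemma~\ref{lemwitness} gives a witness of size at most $s$.

The number of triples $(Y,h,T)$ with $|Y|\le s$ is at most
\[
\sum_{i\le s}\binom{2M}{i}(2q)^i\le\left(\frac{4eqM}{s}\right)^s\le n^s=e^{cM/\sqrt n}\,.
\]
By Lemma~\ref{lembox}(ii) and $Z\ge\eta^M$, a box with at least $\eps^2dM/(m\sqrt n)$ slack edges has $\mu$-measure at most $e^{-2cM/\sqrt n}$. Lemma~\ref{lemslack} and a union bound now give
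\[
\mu(p\neq1)\le e^{-\Omega(s)}+e^{-cM/\sqrt n}=e^{-\Omega(s)}\,.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thmmain}.

\section{Bounding the weight of large polymers}\label{secpoly}

In this section we prove Theorem~\ref{thmpoly} by running the same three steps inside a set of size $O(g)$. Fix $(A,B)\in\cD$ and $g\ge d^2$. Defects are taken with respect to $(A,B)$. Note that $P_u=P_v^*$ for every edge $uv$, and that $P_v^{**}=P_v$.

We first locate the polymer, using a crude greedy container in the spirit of \cite{Sap}.

\begin{lemma}\label{lemcontainer}
There is a family $\cS$ of at most $e^{O(g\ln d/d)}$ sets, each of size at most $2g$, such that every polymer $\gam$ with $|N(\gam)|=g$ lies in some $S\in\cS$.
\end{lemma}

\begin{proof}
Start with $K=\emptyset$. While some vertex of $\gam$ has more than $d/2$ neighbours outside $N(K)$, add it to $K$. At the end $|K|\le2g/d$, and $\gam$ is contained in
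\[
S=\{v:|N(v)\cap N(K)|\ge d/2\}\,.
\]
Counting edges gives $|S|\le2|N(K)|\le2g$. Every vertex of $\gam$ is within distance $2$ of $K\subset\gam$, so $K$ is $G^6$-connected. Traversing a spanning tree, we see that $K$ lies on a walk in $G$ of length at most $12|K|$. So there are at most $2M(2d)^{O(g/d)}$ choices for $K$. Finally, $\ln M=O(d)=O(g/d)$.
\end{proof}

Next we localise Lemma~\ref{lemthin}.

\begin{lemma}\label{lemthinlocal}
Let $|S|\le2g$. The colourings that have all their defects in $S$ and at least $t$ thin vertices in $S^+$ have weight at most $2\eta^M\exp\{O(g/d)-\delta t/2\}$.
\end{lemma}

\begin{proof}
Let $Q_v=[q]$ for $v\in S$ and $Q_v=P_v$ otherwise. For $v\in\cO$, call $y\in[q]^{N(v)}$ \emph{allowed} if $y(u)\in Q_u$ for all $u\in N(v)$. Put
\[
F_v(y)=\ind\{y\text{ allowed}\}\,\lam_{Q_v\cap\bar y^*}\,e^{\delta\ind\{v\in S^+,\ y\text{ thin}\}}\qquad\text{and}\qquad\Phi_v=\sum_y\lam(y)F_v(y)^d\,.
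\]
Fix $\kappa>0$ with $r^{-\kappa}e^\delta(1-r)<1$, which is possible as $\delta<r$. There are three kinds of vertex $v\in\cO$.
\begin{itemize}
\item If $v\notin S^+$, then $\Phi_v=\eta^d$.
\item If $v\in S$ or $|N(v)\cap S|>\kappa d$, then $\Phi_v=O(\eta^d)$ by \eqref{eqlocal}. There are $O(g)$ such vertices.
\item Each of the at most $2gd$ remaining vertices has $Q_v=A$. By \eqref{eqthin}, the maps $y\in B^{N(v)}$ contribute at most $(1+e^{-\Omega(d)})\eta^d$ to $\Phi_v$. The other allowed maps have weight at most $\lam_B^{d-\kappa d}\le r^{-\kappa d}\lam_B^d$. Each of them uses a colour outside $B=A^*$, so has $\lam_{A\cap\bar y^*}\le(1-r)\lam_A$. They therefore contribute at most $(r^{-\kappa}e^\delta(1-r))^d\eta^d$. Hence $\Phi_v\le(1+e^{-\Omega(d)})\eta^d$.
\end{itemize}
Let $R(f)$ be the number of thin vertices in $S^+\cap\cO$. By Lemma~\ref{lemholder}, the sum of $\lam(f)e^{\delta R(f)}$ over colourings with all defects in $S$ is at most $\prod_v\Phi_v^{1/d}\le\eta^Me^{O(g/d)}$. The same holds for $\cE$, and Markov's inequality finishes the proof.
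\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpoly}]
Let $c=\theta\alpha/(6m)$ and $s=cg/(\sqrt n\ln n)$, so that $g\ln d/d=o(s)$. Fix $S\in\cS$, and consider the colourings $f$ whose defect set is a polymer $\gam\subset S$ with $|N(\gam)|=g$. By Lemma~\ref{lemcontainer}, it suffices to show that they have weight at most $\eta^Me^{-\Omega(s)}$. By Lemma~\ref{lemthinlocal}, we may restrict to those with at most $s/(2q)$ thin vertices in $S^+$.

Given such an $f$, let $W=N(\gam)$ and $I=S\cap W^\circ$, so that $\gam\subset I$. Define
\[
\sigma_v=\begin{cases}f(N(v))&\text{if }v\in I,\\ f(N(v))\cup P_v^*&\text{if }v\notin I,\end{cases}
\]
and let $L$ be the full box for $\sigma$. Then $f\in L$, since $f(v)\in P_v$ for $v\notin I$.

We first count the boxes that arise. Apply Lemma~\ref{lemwitness} to $U=S\cup W\subset S^+$, which has at most $3g$ vertices, to obtain a set $Y$ with $|Y|\le s$. If $v$ has a defect neighbour of colour $a$, then $v\in U$ and all its neighbours of colour $a$ lie in $\gam\subset U$, so one of them lies in $Y$. Hence $(Y,f_Y)$ determines $W=N(Y\cap\gam)$, and so $I$, and also $\sigma_v$ for $v\notin I$. For $v\in I$ we have $\{v\}\cup N(v)\subset U$, so $\sigma_v=f(N(v)\cap Y)$. Thus $(Y,f_Y)$ determines $L$. As $|S^+|\le4gd$, the number of boxes is at most
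\[
(4eqgd/s)^s\le n^{2s}=e^{2cg/\sqrt n}\,.
\]

We now bound their weights. Let $uv$ be an edge with $u\in W$ and $v\notin W^\circ$. Then $L_v\subset\sigma_v^*\subset P_v$. However, $\sigma_u$ contains the colour of a defect on the same side as $v$, and this colour is not in $P_v$. So $uv$ is slack by Lemma~\ref{lembox}(i). The larger of $W\cap\cE$ and $W\cap\cO$ has size between $g/2$ and $(1-\alpha)M$. Applying Lemma~\ref{lemiso} to this set gives at least $\alpha gd/(2m\sqrt n)$ slack edges. By Lemma~\ref{lembox}(ii), $L$ has weight at most $\eta^Me^{-3cg/\sqrt n}$. Summing over the boxes gives at most $\eta^Me^{-cg/\sqrt n}$, as required.
\end{proof}

\section{Concluding remarks}\label{secconc}

\noindent\textbf{Sharpness.}
Let $m=2$ and $\alpha<1/2$, and let $\mu$ be the uniform measure on independent sets. Any set of even vertices of Hamming weight below $n/2-1$, together with any set of odd vertices of weight above $n/2$, is independent. There are $2^{M-O(M/\sqrt n)}$ such independent sets, and each is captured by both dominant patterns. By \eqref{eqmoment} there are at most $2^{M+O(M/n)}$ independent sets in all, so $\mu(p=2)\ge e^{-O(M/\sqrt n)}$. Since $\hat\mu(p=2)=2\mu(p=2)/\E p$ and $\E p=1+o(1)$, we get
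\[
\|\hat\mu-\mu\|_{TV}\ge e^{-O(2^n/\sqrt n)}\,.
\]

\medskip
\noindent\textbf{The logarithm.}
The factor $\ln n$ in Theorem~\ref{thmmain} arises because recording a vertex of the witness costs about $\ln n$, whereas Lemma~\ref{lemthin} gains only a constant for each thin vertex. It would be interesting to know whether this factor can be removed for every $(H,\lam)$.

\end{document}
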